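\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Hypothesis}[theorem]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}

\title[A short proof of the SMP with delay]{Stochastic maximum principle for equations with delay: a short finite dimensional proof in the non-convex case}
\author{Claude}
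\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the maximum principle of Guatteri and Masiero for stochastic equations with state delay given by general measures, controlled noise and an arbitrary control set. The control is perturbed on $[s-\e,s)$, with $s$ fixed, and the effect is compared with a single jump of the state at time $s$. The proof needs no second variation equation, no second order backward equation and no approximation of the measures. The final cost may also depend on the past through a general measure.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the controlled delay equation in $\R^n$
\begin{equation}\label{state}
\left\{\begin{aligned}
dx(t)&=b\Big(t,x(t),\int_{-d}^0x(t+\theta)\mu_b(d\theta),u(t)\Big)dt\\
&\quad+\sigma\Big(t,x(t),\int_{-d}^0x(t+\theta)\mu_\sigma(d\theta),u(t)\Big)dW(t),\\
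x(0)&=x_0,\qquad x(\theta)=x_1(\theta),\quad\theta\in[-d,0),
\end{aligned}\right.
\end{equation}
and with necessary conditions for a control $u$ to minimize
\begin{equation}\label{cost}
J(u)=\E\int_0^T\ell\Big(t,x(t),\int_{-d}^0x(t+\theta)\mu_\ell(d\theta),u(t)\Big)dt
+\E\,h\Big(x(T),\int_{-d}^0x(T+\theta)\mu_h(d\theta)\Big).
\end{equation}
The control set $U\subset\R^k$ is arbitrary. So are the four finite measures on $[-d,0]$, which therefore cover both pointwise and distributed delays.

For convex $U$ a first order expansion suffices. The adjoint equation is then an anticipated backward stochastic differential equation (ABSDE) in the sense of \cite{PengYang}; see \cite{ChenWu} for pointwise delay and \cite{GM21,GMO} for general measures. Without convexity, and with the control in the noise, one needs Peng's second order analysis of spike variations \cite{Peng,YongZhou}. The delay obstructs this analysis, because the quadratic part of the cost contains products of the variation of the state at different times.

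Meng and Shi \cite{MengShi} remove these products by assuming that the solution of an auxiliary equation vanishes. Meng, Shi, Wang and Zhang \cite{MSWZ} treat pointwise and exponentially weighted delays through forward and backward stochastic Volterra equations, and Li \cite{Li} extends their method to recursive costs. These two papers also allow delay in the control, which we do not consider. The result for general measures is due to Guatteri and Masiero \cite{GM}. For measures with a density they lift the problem to $\R^n\oplus L^2([-d,0];\R^n)$ and solve a Hilbert--Schmidt valued BSDE, a method extended to mean-field equations in \cite{GMW}. For general measures they approximate by densities and pass to the limit in two variation equations and in one block of that BSDE.

We prove their theorem directly in $\R^n$. The main choice is to place the spike on
\[
E_\e=[s-\e,s),
\]
whose right endpoint is \emph{fixed} and \emph{excluded}. Since it is excluded, the sets $E_\e$ decrease to the empty set. Every finite measure, atomic or not, therefore gives them vanishing mass, and the delay terms cannot distinguish the spike from a jump of the state at time $s$ (Proposition \ref{prop:jump}). Since the endpoint is fixed, the quadratic part of the cost of this jump is given by one random matrix $P(s)$, independent of $\e$, and the It\^o isometry evaluates it (Proposition \ref{prop:second}). No equation for $P$ and no time regularity of $P$ enter the argument. The restriction in \cite[Section 4]{GM} to final costs without delay also disappears.

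The other ingredients are known. Fuhrman, Hu and Tessitore \cite{FHT} and Du and Meng \cite{DuMeng}, working on evolution equations, define the second order adjoint process as the conditional expectation of a quadratic functional and restart the linearized equation at the end of the spike. In those papers the end of the spike moves with $\e$, and continuity of $P$ in time is used. Our formula for $P$ is the one obtained as a limit in \cite[Theorem 4.9]{GM}. Present and delayed values are collected in one vector as in \cite{MSWZ}. The first order adjoint pair is constructed by transposition, see \cite{LuZhang}. We pair it with the exact difference of the states, as in the usual proofs of sufficient conditions \cite[Chapter 3]{YongZhou}.

Section \ref{sec:prel} contains the hypotheses and a Gronwall estimate. The maximum principle, Theorem \ref{thm:main}, is proved in Section \ref{sec:general}. Section \ref{sec:density}, on which that proof does not depend, recovers the Hilbert space formulation for measures with a density.

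\section{Assumptions and preliminaries}\label{sec:prel}

Let $W$ be an $m$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\mP)$, and let $(\F_t)$ be its augmented filtration, with $\F_t=\F_0$ for $t<0$. This filtration is left continuous, so martingale convergence gives, for $1\le r<\infty$,
\begin{equation}\label{levy}
\lim_{s'\uparrow s}\E^{\F_{s'}}Z=Z\quad\text{in }L^r(\Omega),\qquad Z\in L^r(\Omega,\F_s).
\end{equation}
We write $\<\cdot,\cdot\>$ for the Euclidean product of vectors or matrices, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $C$ for constants independent of $\e$ and of the time variables. We use two spaces of processes:
\begin{itemize}
\item $L^2_\F$, the progressively measurable processes in $L^2(\Omega\times[0,T])$, with norm $\|\cdot\|_{L^2_\F}$;
\item $\cals^r$, the adapted c\`adl\`ag processes $y:\Omega\times[-d,T]\to\R^n$ with $\E\sup_t|y(t)|^r<\infty$.
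\end{itemize}
For $a,c\in L^2_\F$, with values in $\R^n$ and $\R^{n\times m}$, set $I(a,c)(t)=\int_0^ta\,d\tau+\int_0^tc\,dW$ for $t\ge0$ and $I(a,c)(t)=0$ for $t<0$. The Burkholder--Davis--Gundy and Minkowski inequalities give, for $r\ge2$,
\begin{equation}\label{bdg}
\Big\|\sup_{\tau\le t}|I(a,c)(\tau)|\Big\|_r\le\int_0^t\|a(\tau)\|_r\,d\tau+C\Big(\int_0^t\|c(\tau)\|_r^2\,d\tau\Big)^{1/2}.
\end{equation}

\subsection{Formulation of the problem}
Fix a nonempty set $U\subset\R^k$ and initial data $x_0\in\R^n$, $x_1\in C([-d,0];\R^n)$. The admissible controls are the progressively measurable $U$-valued processes. The following is assumed throughout.

\begin{Hypothesis}\label{hyp}
\leavevmode
\begin{itemize}
\item[(i)] The functions $b,\sigma,\ell,h$, with values in $\R^n,\R^{n\times m},\R,\R$, are Borel measurable. They are of class $C^2$ in their two state arguments, with uniformly bounded first and second derivatives.
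\item[(ii)] For $\psi=b,\sigma,\ell$, the function $\psi$ is continuous in the control, and $\psi(t,0,0,v)$ is bounded on $[0,T]\times U$.
\item[(iii)] $\mu_b,\mu_\sigma,\mu_\ell,\mu_h$ are finite, possibly signed, Borel measures on $[-d,0]$.
\end{itemize}
\end{Hypothesis}

Let $(\mu_0,\dots,\mu_4)=(\delta_0,\mu_b,\mu_\sigma,\mu_\ell,\mu_h)$ and $\mu=\sum_j|\mu_j|$. Integrals in $\theta$ are always taken over the closed interval $[-d,0]$. For $y\in\cals^r$ and $t\in[0,T]$ put
\[
\hat y(t)=\Big(\int y(t+\theta)\,\mu_j(d\theta)\Big)_{0\le j\le4}.
\]
Minkowski's inequality yields
\begin{equation}\label{hat}
\|\hat y(t)\|_r\le\int\|y(t+\theta)\|_r\,\mu(d\theta).
\end{equation}
We regard all coefficients as functions of $X=(X_0,\dots,X_4)\in(\R^n)^5$. Then \eqref{state} and \eqref{cost} become
\[
dx=b(t,\hat x,u)\,dt+\sigma(t,\hat x,u)\,dW,\qquad
J(u)=\E\int_0^T\ell(t,\hat x,u)\,dt+\E\,h(\hat x(T)).
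\]

The next lemma covers both this equation and its linearization.

\begin{lemma}\label{lem:gronwall}
Let $\alpha(t,X)$ and $\beta(t,X)$ be progressively measurable, bounded at $X=0$, and Lipschitz in $X$ uniformly in $(\omega,t)$. For $r\ge2$ and every forcing term $f\in\cals^r$, the equation
\[
y=f+I\big(\alpha(\cdot,\hat y),\beta(\cdot,\hat y)\big)
\]
has a unique solution in $\cals^r$. If $z$ is the solution with forcing term $f-g$, where $g\in\cals^r$, then
\begin{equation}\label{stability}
\|\hat y(t)-\hat z(t)\|_r^2\le C\|\hat g(t)\|_r^2+C\int_0^t\|\hat g(\tau)\|_r^2\,d\tau,\qquad t\in[0,T].
\end{equation}
The constant depends on $\alpha,\beta$ only through their Lipschitz constant.
\end{lemma}

\begin{proof}
By \eqref{bdg}, some iterate of the Picard map is a contraction of $\cals^r$. By \eqref{bdg} and \eqref{hat}, the left side $\varphi(t)$ of \eqref{stability} is bounded and satisfies $\varphi(t)\le2\|\hat g(t)\|_r^2+C\int_0^t\varphi(\tau)\,d\tau$. Gronwall's lemma gives \eqref{stability}.
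\end{proof}

In particular, for every admissible control, \eqref{state} has a unique solution, which belongs to every $\cals^r$.

\section{The case of a general measure}\label{sec:general}

Fix an admissible control $u$ with state $x$. For $\psi=b,\sigma,\ell$ we write $\psi(t),\psi_X(t),\psi_{XX}(t)$ for the values at $(t,\hat x(t),u(t))$. The derivatives $h_X,h_{XX}$ are evaluated at $\hat x(T)$. Second derivatives are regarded as bilinear maps.

\subsection{Variation of the state}
The linearized equation with forcing term $f$ is
\begin{equation}\label{linear}
y=f+I(b_X\hat y,\sigma_X\hat y).
\end{equation}
For $\eta\in L^4(\Omega,\F_s;\R^n)$, let $y^{s,\eta}$ be its solution for $f=\eta\one_{[s,T]}$. This process vanishes before $s$, jumps to $\eta$ at time $s$, and then follows the homogeneous linearized delay equation. We measure paths by
\[
N(y)=\Big(\int_0^T|\hat y(t)|^4\,dt+|\hat y(T)|^4\Big)^{1/4}.
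\]
If $(e_i)$ is the canonical basis of $\R^n$, then
\begin{equation}\label{flow}
y^{s,\eta}=\sum_{i=1}^n\eta_i\,y^{s,e_i},\qquad\|N(y^{s,\eta})\|_4\le C\|\eta\|_4 .
\end{equation}
The identity follows from uniqueness in $\cals^2$, since $\F_s$-measurable factors commute with integrals over $[s,t]$. The bound follows from \eqref{stability}.

Now fix $s\in(0,T]$ and a second admissible control $w$. For $0<\e<s$, let $u^\e$ equal $w$ on $E_\e=[s-\e,s)$ and $u$ elsewhere, and let $x^\e$ be its state. Set
\[
\psi^\e(t)=\psi(t,\hat x^\e(t),u^\e(t)),\qquad\delta\psi(t)=\psi(t,\hat x(t),w(t))-\psi(t),
\]
and note that $\sup_t\|\delta\psi(t)\|_r<\infty$ for all $r<\infty$. We shall compare the true variation $\xi^\e$ with the effect $y^\e$ of a jump of size $\eta^\e$, where
\[
\xi^\e=x^\e-x,\qquad\eta^\e=\int_{E_\e}\delta\sigma(t)\,dW(t),\qquad y^\e=y^{s,\eta^\e}.
\]

Apply Taylor's formula to $\psi(t,\cdot,u(t))$, and on $E_\e$ use also that $\psi(t,\cdot,w(t))-\psi(t,\cdot,u(t))$ is Lipschitz. This gives
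\begin{equation}\label{taylor}
\begin{gathered}
\psi^\e-\psi=\one_{E_\e}\delta\psi+\psi_X\hat\xi^\e+\tfrac12\psi_{XX}(\hat\xi^\e,\hat\xi^\e)+\rho^\e_\psi,\\
|\rho^\e_\psi|\le C\one_{E_\e}|\hat\xi^\e|+\gamma^\e|\hat\xi^\e|^2,
\end{gathered}
\end{equation}
where
\[
\gamma^\e(t)=\sum_{\psi=b,\sigma,\ell}\int_0^1\big|\psi_{XX}(t,\hat x(t)+\lambda\hat\xi^\e(t),u(t))-\psi_{XX}(t)\big|\,d\lambda\le C.
\]

\begin{proposition}\label{prop:jump}
As $\e\downarrow0$,
\begin{gather}
\|\eta^\e\|_8+\sup_{t\in[0,T]}\|\hat\xi^\e(t)\|_8\le C\sqrt\e,\label{order}\\
\|N(\xi^\e-y^\e)\|_4=o(\sqrt\e).\label{jump}
\end{gather}
\end{proposition}

\begin{proof}
Let $M^\e=I(0,\one_{E_\e}\delta\sigma)$, so that $\eta^\e=M^\e(s)$. By \eqref{bdg}, $\sup_t\|M^\e(t)\|_8\le C\sqrt\e$. The process $x$ solves the equation of $x^\e$ with $I(\one_{E_\e}\delta b,0)+M^\e$ subtracted from the forcing term. Hence \eqref{order} follows from \eqref{stability}.

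By \eqref{taylor}, $\xi^\e$ solves \eqref{linear} with forcing term $M^\e+R^\e$, where
\[
R^\e=I\Big(\one_{E_\e}\delta b+\tfrac12b_{XX}(\hat\xi^\e,\hat\xi^\e)+\rho_b^\e,\ \tfrac12\sigma_{XX}(\hat\xi^\e,\hat\xi^\e)+\rho^\e_\sigma\Big).
\]
By \eqref{order}, the two integrands have $L^4(\Omega)$ norms at most $C(\e+\one_{E_\e})$ and $C(\e+\sqrt\e\,\one_{E_\e})$. Thus $\sup_t\|R^\e(t)\|_4\le C\e$ by \eqref{bdg}.

Since $M^\e-\eta^\e\one_{[s,T]}=\one_{E_\e}M^\e$, the forcing terms of $\xi^\e$ and $y^\e$ differ by $g^\e=R^\e+\one_{E_\e}M^\e$. From \eqref{hat} we obtain
\[
\e^{-1/2}\|\hat g^\e(t)\|_4\le C\sqrt\e+C\mu\{\theta:\ s-\e\le t+\theta<s\}.
\]
The sets on the right decrease to the empty set. So the left side is uniformly bounded and tends to $0$ for \emph{every} $t\in[0,T]$, including $t=T$. By \eqref{stability} and dominated convergence, the same is true of $\e^{-1/2}\|\hat\xi^\e(t)-\hat y^\e(t)\|_4$, and \eqref{jump} follows.
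\end{proof}

\subsection{Duality relation I: first order adjoint equation}
The Hamiltonian is
\[
\calh(t,X,v,p,q)=\<p,b(t,X,v)\>+\<q,\sigma(t,X,v)\>-\ell(t,X,v).
\]
Given processes $p,q\in L^2_\F$, we use for $\calh$ the same abbreviations as for $\psi$, and we set $\calh_X(t)=0$ for $t>T$. Let $\nu$ be the image of $\mu_h$ under $\theta\mapsto T+\theta$. The first order adjoint equation is the ABSDE
\begin{equation}\label{absde}
\begin{gathered}
p(t)=-h_{X_0}-\int_{(t,T]}\E^{\F_\tau}h_{X_4}\,\nu(d\tau)+\int_t^T\E^{\F_\tau}F(\tau)\,d\tau-\int_t^Tq(\tau)\,dW(\tau),\\
F(\tau)=\sum_{j=0}^3\int\calh_{X_j}(\tau-\theta)\,\mu_j(d\theta),
\end{gathered}
\end{equation}
where the conditional expectations are optional projections. The integral against $\nu$ is absent if $h$ does not depend on the past. ABSDEs with such a term were introduced in \cite{GMO,GM21}.

\begin{proposition}\label{prop:first}
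There is a unique pair $p,q\in L^2_\F$ such that, for all $a,c\in L^2_\F$ and $y=I(a,c)$,
\begin{equation}\label{duality}
\E\int_0^T\big(\<p,a\>+\<q,c\>\big)dt=\E\int_0^T\calh_X\hat y\,dt-\E\,h_X\hat y(T).
\end{equation}
This pair is also the unique solution of \eqref{absde}. The process $p$ has a c\`adl\`ag version with $\E\sup_t|p(t)|^2<\infty$, which is continuous if $h$ does not depend on the past or $\mu_h$ has no atoms.
\end{proposition}

\begin{proof}
Put $\alpha=a-b_X\hat y$ and $\beta=c-\sigma_X\hat y$. Then $y$ solves \eqref{linear} with $f=I(\alpha,\beta)$, and by Lemma \ref{lem:gronwall} every pair $\alpha,\beta\in L^2_\F$ arises in this way. In these variables \eqref{duality} reads
\[
\E\int_0^T\big(\<p,\alpha\>+\<q,\beta\>\big)dt=-\E\int_0^T\ell_X\hat y\,dt-\E\,h_X\hat y(T).
\]
By \eqref{stability} the right side is a bounded linear functional of $(\alpha,\beta)$. The Riesz theorem gives the first assertion.

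Now let $p,q\in L^2_\F$ be arbitrary. The corresponding $F$ lies in $L^2(\Omega\times[0,T])$ by Minkowski's inequality. By martingale representation there is a unique $\tilde q\in L^2_\F$ for which the right side of \eqref{absde}, with $\tilde q$ in the stochastic integral, is an adapted process $\tilde p$. This process has the regularity in the statement. For $y=I(a,c)$, It\^o's product formula gives
\[
\E\int_0^T\big(\<\tilde p,a\>+\<\tilde q,c\>\big)dt
=\E\int_0^T\<F,y\>\,dt-\E\<h_{X_0},y(T)\>-\E\int_{(0,T]}\<h_{X_4},y\>\,d\nu .
\]
Since $y=0$ on $[-d,0]$ and $\calh_X=0$ after $T$, Fubini's theorem shows that the right side equals that of \eqref{duality}. Hence \eqref{duality} holds for all $a,c$ if and only if $(\tilde p,\tilde q)=(p,q)$, that is, if and only if $(p,q)$ solves \eqref{absde}.
\end{proof}

From now on $(p,q)$ is this pair, and $K=1+|p|+|q|\in L^2_\F$. Define the random symmetric bilinear form
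\[
\calq(y,z)=\int_0^T\calh_{XX}(t)\big(\hat y(t),\hat z(t)\big)\,dt-h_{XX}\big(\hat y(T),\hat z(T)\big).
\]
Since $|\calh_{XX}|\le CK$, H\"older's inequality gives
\begin{equation}\label{Qbound}
|\calq(y,z)|\le\Lambda\,N(y)N(z),\qquad\Lambda=C\Big(1+\int_0^TK^2dt\Big)^{1/2}\in L^2(\Omega).
\end{equation}

\begin{corollary}\label{cor:cost}
As $\e\downarrow0$,
\[
J(u)-J(u^\e)=\E\int_{E_\e}\delta\calh(t)\,dt+\frac12\,\E\,\calq(y^\e,y^\e)+o(\e).
\]
\end{corollary}

\begin{proof}
Taking $y=\xi^\e=I(b^\e-b,\sigma^\e-\sigma)$ in \eqref{duality}, we get the exact identity
\[
J(u)-J(u^\e)=\E\int_0^T\big(\calh^\e-\calh-\calh_X\hat\xi^\e\big)dt
-\E\big[h(\hat x^\e(T))-h(\hat x(T))-h_X\hat\xi^\e(T)\big].
\]
Insert \eqref{taylor} in the first term. By the Cauchy--Schwarz inequality and \eqref{order}, the remainders contribute at most
\[
C\,\E\int_0^TK\big(\one_{E_\e}|\hat\xi^\e|+\gamma^\e|\hat\xi^\e|^2\big)dt
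\le C\e\big(\|K\one_{E_\e}\|_{L^2_\F}+\|K\gamma^\e\|_{L^2_\F}\big).
\]
This is $o(\e)$ by dominated convergence. Indeed, $\gamma^\e$ is bounded, and it tends to $0$ in $\mP\otimes dt$ measure because $\hat\xi^\e$ does and $\psi_{XX}$ is continuous in $X$. In the same way, the second order Taylor remainder of $h$ contributes $o(\e)$.

This proves the formula with $\xi^\e$ in place of $y^\e$. Finally, by \eqref{Qbound}, \eqref{flow} and Proposition \ref{prop:jump},
\[
\E|\calq(\xi^\e,\xi^\e)-\calq(y^\e,y^\e)|\le\|\Lambda\|_2\,\|N(\xi^\e-y^\e)\|_4\,\|N(\xi^\e+y^\e)\|_4=o(\e).\qedhere
\]
\end{proof}

\subsection{Duality relation II: second order adjoint process}
For $s\in[0,T]$, let $P(s)$ be the symmetric random matrix with entries $\E^{\F_s}\calq(y^{s,e_i},y^{s,e_j})$. Explicitly, for $\zeta\in\R^n$,
\begin{equation}\label{P}
\<P(s)\zeta,\zeta\>=\E^{\F_s}\Big[\int_s^T\calh_{XX}(t)\big(\hat y^{s,\zeta}(t),\hat y^{s,\zeta}(t)\big)dt-h_{XX}\big(\hat y^{s,\zeta}(T),\hat y^{s,\zeta}(T)\big)\Big].
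\end{equation}

\begin{proposition}\label{prop:second}
We have $\sup_s\|P(s)\|_2<\infty$. For every $s\in(0,T]$, as $\e\downarrow0$,
\[
\E\,\calq(y^\e,y^\e)=\E\int_{E_\e}\<P(s),\delta\sigma(t)\delta\sigma(t)^*\>\,dt+o(\e).
\]
\end{proposition}

\begin{proof}
For the bound we argue as in \cite[Section 4.1]{DuMeng}. Taking $\eta=\one_Ae_i$ in \eqref{flow}, with $A\in\F_s$ arbitrary, shows that $\E^{\F_s}N(y^{s,e_i})^4\le C$. Then \eqref{Qbound} and the conditional H\"older inequality give $|P(s)|^2\le C\,\E^{\F_s}\Lambda^2$.

By \eqref{flow} and conditioning on $\F_s$, we have $\E\,\calq(y^\e,y^\e)=\E\<P(s),\eta^\e(\eta^\e)^*\>$. The matrix
\[
D^\e=\eta^\e(\eta^\e)^*-\int_{E_\e}\delta\sigma(t)\delta\sigma(t)^*\,dt
\]
satisfies $\|D^\e\|_2\le C\e$ by \eqref{order}, and $\E^{\F_{s-\e}}D^\e=0$ by the It\^o isometry. Therefore, by \eqref{levy},
\[
|\E\<P(s),D^\e\>|\le C\e\,\big\|P(s)-\E^{\F_{s-\e}}P(s)\big\|_2=o(\e).\qedhere
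\]
\end{proof}

\subsection{Maximum principle}
For $v\in U$ write
\begin{align*}
\delta_v\sigma(t)&=\sigma(t,\hat x(t),v)-\sigma(t,\hat x(t),u(t)),\\
\delta_v\calh(t)&=\calh(t,\hat x(t),v,p(t),q(t))-\calh(t,\hat x(t),u(t),p(t),q(t)).
\end{align*}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp}, and let $(x,u)$ be an optimal pair for \eqref{state}--\eqref{cost}. Let $(p,q)$ be the unique solution of \eqref{absde}, and let $P$ be given by \eqref{P}. Then, for almost every $s\in[0,T]$, $\mP$-almost surely,
\begin{equation}\label{smp}
\delta_v\calh(s)+\frac12\operatorname{tr}\big[\delta_v\sigma(s)^*P(s)\,\delta_v\sigma(s)\big]\le0\qquad\text{for all }v\in U.
\end{equation}
Equivalently, $u(s)$ maximizes over $U$ the function
\[
v\mapsto\calh\big(s,\hat x(s),v,p(s),q(s)-P(s)\sigma(s)\big)+\frac12\operatorname{tr}\big[\sigma(s,\hat x(s),v)^*P(s)\,\sigma(s,\hat x(s),v)\big].
\]
\end{theorem}

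\begin{proof}
Fix $v\in U$ and call $\Delta(s,v)$ the left side of \eqref{smp}. The maps $t\mapsto\delta_v\calh(t)$ and $t\mapsto\delta_v\sigma(t)\delta_v\sigma(t)^*$ are Bochner integrable with values in $L^1(\Omega,\F_T)$ and $L^2(\Omega,\F_T)$, respectively. Almost every $s\in(0,T]$ is thus a Lebesgue point of both. Fix such an $s$.

Given $0\le s'<s$ and $A\in\F_{s'}$, let $w=v$ on $A\times[s',T]$ and $w=u$ elsewhere. This control is admissible. For $\e<s-s'$, optimality, Corollary \ref{cor:cost} and Proposition \ref{prop:second} give
\[
0\ge\frac{J(u)-J(u^\e)}{\e}
=\frac1\e\int_{s-\e}^s\E\Big[\one_A\Big(\delta_v\calh(t)+\frac12\<P(s),\delta_v\sigma(t)\delta_v\sigma(t)^*\>\Big)\Big]dt+o(1).
\]
Since $P(s)\in L^2(\Omega)$, the right side converges to $\E[\one_A\Delta(s,v)]$. Hence $\E^{\F_{s'}}\Delta(s,v)\le0$, and \eqref{levy} yields $\Delta(s,v)\le0$ almost surely.

Apply this to all $v$ in a countable dense subset of $U$. Continuity in $v$ then gives \eqref{smp}. Expanding the quadratic term gives the equivalent form.
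\end{proof}

\begin{remark}\label{rem:meas}
The family $P$ has a representative in $L^2_\F$, so \eqref{smp} also holds $\mP\otimes ds$ almost everywhere. Indeed, for $s'<s$ the process $y^{s',e_i}-y^{s,e_i}$ solves \eqref{linear} with $f=e_i\one_{[s',s)}$. As at the end of the proof of Proposition \ref{prop:jump}, $\|N(y^{s',e_i}-y^{s,e_i})\|_4\to0$ when $s'\uparrow s$. By \eqref{Qbound} and \eqref{levy}, $P$ is therefore left continuous in $L^1(\Omega)$. The adapted step processes equal to $P(jT/l)$ on $(jT/l,(j+1)T/l]$ thus converge boundedly to $P(s)$ in $L^1(\Omega)$ as $l\to\infty$, for every $s>0$. They form a Cauchy sequence in $L^1(\Omega\times[0,T])$, and its limit is the required representative.
\end{remark}

\begin{remark}\label{rem:compare}
When $h$ does not depend on the past, Theorem \ref{thm:main} is \cite[Theorem 4.10]{GM}, and \eqref{P} is the formula which characterizes the process called $P_{0,0}$ there. Two points matter for the comparison. First, bounded second derivatives of $\ell$ and $h$ are used in \cite{GM} from Section 3.1 on, although the displayed hypothesis on the cost does not spell them out. Second, we keep throughout the sign convention of \cite{YongZhou} and of the adjoint equations in \cite[Section 3]{GM}. In Section 4 of the arXiv version of \cite{GM}, the ABSDE and the formula for $P_{0,0}$ are printed with the opposite sign, and the two Hamiltonians in the inequality are interchanged. The case $b=\sigma=0$, in which $u$ minimizes $\ell$ pointwise, shows that the order in \eqref{smp} is the correct one.
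\end{remark}

\section{The case of measures with a density: the infinite dimensional form}\label{sec:density}

Suppose that $\mu_1,\dots,\mu_4$ have square integrable densities. In this case \cite[Theorem 3.9]{GM} expresses the maximum principle through two BSDEs on $H=\R^n\oplus L^2([-d,0];\R^n)$. We check that this form follows from Theorem \ref{thm:main}.

Let $\cala$ be the generator of the shift semigroup $e^{t\cala}(\zeta,\phi)=(\zeta,\phi(t+\cdot))$ on $H$, where $\phi$ is extended by $\zeta$ on $(0,\infty)$. Define the bounded operators
\[
G\zeta=(\zeta,0),\qquad\Gamma(\zeta,\phi)=\Big(\zeta,\int\phi\,d\mu_1,\dots,\int\phi\,d\mu_4\Big),\qquad B=Gb_X\Gamma,\qquad S_i=G\sigma^i_X\Gamma,
\]
where $\sigma^i$ is the $i$-th column of $\sigma$. The two adjoint equations are
\begin{align*}
-d\mathbf p&=\big[\cala^*\mathbf p+\Gamma^*\calh_X\big]dt-\mathbf q\,dW,\\
-d\mathbf P&=\Big[(\cala+B)^*\mathbf P+\mathbf P(\cala+B)+\sum_i\big(S_i^*\mathbf PS_i+S_i^*\mathbf Q^i+\mathbf Q^iS_i\big)+\Gamma^*\calh_{XX}\Gamma\Big]dt-\mathbf Q\,dW,
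\end{align*}
with $\mathbf p(T)=-\Gamma^*h_X$ and $\mathbf P(T)=-\Gamma^*h_{XX}\Gamma$. Here the derivatives of $\calh$ are evaluated at $(t,\hat x,u,G^*\mathbf p,G^*\mathbf q)$.

By \cite[Theorem 3.1]{HuPeng}, a BSDE in a separable Hilbert space has a unique square integrable mild solution if its unbounded part generates a $C_0$-semigroup, its driver is uniformly Lipschitz and square integrable at the origin, and its final datum is square integrable. This applies to the first equation in $H$. Since $\Gamma$ has finite rank, it also applies to the second one in the space of symmetric Hilbert--Schmidt operators, with the semigroup $\mathbf P\mapsto e^{t\cala^*}\mathbf Pe^{t\cala}$.

\begin{corollary}
We have $G^*\mathbf p=p$, $G^*\mathbf q=q$ and $G^*\mathbf PG=P$. Hence an optimal pair satisfies \eqref{smp} with these processes.
\end{corollary}

\begin{proof}
Let $y=\zeta\one_{[s,T]}+I(a,c)$, where $\zeta\in\R^n$ and $a,c\in L^2_\F$ vanish before $s$. Put $Y(t)=(y(t),y(t+\cdot))$, so that $\Gamma Y=\hat y$. Since $e^{t\cala}G\zeta=(\zeta,\zeta\one_{[-t,0]})$, the process $Y$ is the mild solution of
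\[
dY=(\cala Y+Ga)\,dt+Gc\,dW,\qquad Y(s)=G\zeta.
\]
For large $\lambda$ let $R_\lambda=\lambda(\lambda-\cala)^{-1}$. Since $\cala R_\lambda$ is bounded, $Y_\lambda=R_\lambda Y$, $\mathbf p_\lambda=R_\lambda^*\mathbf p$ and $\mathbf P_\lambda=R_\lambda^*\mathbf PR_\lambda$ are It\^o processes. In It\^o's formula for $\<\mathbf p_\lambda,Y_\lambda\>$ and $\<\mathbf P_\lambda Y_\lambda,Y_\lambda\>$ the terms containing $\cala$ cancel. The operators $R_\lambda,R_\lambda^*$ are uniformly bounded and converge strongly to the identity, so we may let $\lambda\to\infty$ in the remaining terms.

For $s=0$ and $\zeta=0$, the expectation of the first formula is \eqref{duality} for the pair $(G^*\mathbf p,G^*\mathbf q)$. By Proposition \ref{prop:first} this pair is $(p,q)$.

For $y=y^{s,\zeta}$ we have $Ga=BY$ and $Gc^i=S_iY$, so the limiting drift in the second formula reduces to $-\calh_{XX}(\hat y,\hat y)$. The stochastic integrals are martingales and the passage to the limit is dominated, because $\mathbf P,\mathbf Q$ are square integrable and $\sup_t|Y(t)|$ has all moments. Conditioning on $\F_s$ gives
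\[
\<\mathbf P(s)G\zeta,G\zeta\>=\E^{\F_s}\calq(y^{s,\zeta},y^{s,\zeta})=\<P(s)\zeta,\zeta\>.\qedhere
\]
\end{proof}

\end{document}
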